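\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}

\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the discrepancy of Jacobi sums\\ over arbitrary sets of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
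Let $\chi_1,\dots,\chi_m$ range over arbitrary sets of nontrivial
multiplicative characters of a finite field $\F_q$, and let $D$ be the
discrepancy of the arguments of the Jacobi sums $J(\chi_1,\dots,\chi_m)$.
For sets of positive density, Lu, Zheng and Zheng proved $D\ll q^{-3/14}$,
and Lu and Zheng later proved $D\ll q^{-1/4}$. We obtain $D\ll q^{-1/2}$ for
$m\ge4$, which is optimal, $D\ll q^{-1/2}\ln^2q$ for $m=3$, which is optimal
up to the logarithm, and $D\ll q^{-2/7}$ for $m=2$. For $m\ge 3$ this is new
even when all nontrivial characters are used. These are special cases of
bounds for sets of any size, which gain a power of $q$ over the bound
$(q/A_1A_2)^{1/4}$ of Lu and Zheng whenever the two largest sizes satisfy
$A_1A_2\ge q^{1+\epsilon}$. The main tool is a large values estimate that
treats all powers of the Gauss sums together.
\end{abstract}

\section{Introduction}
Let $\F_q$ be a finite field with $q\ge3$ elements. Write $\bone$ for the
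trivial character of $\F_q^\times$ and $\cX$ for the set of the $q-2$ other
characters. For $m\ge2$ and $\chi_1,\dots,\chi_m\in\cX$ with
$\chi_1\dotsm\chi_m\ne\bone$, the Jacobi sum
\[J(\chi_1,\dots,\chi_m)=\sum_{\substack{a_1,\dots,a_m\in\F_q^\times\\
a_1+\dots+a_m=1}}\chi_1(a_1)\dotsm\chi_m(a_m)\]
has modulus $q^{(m-1)/2}$. Nonempty sets $\cA_1,\dots,\cA_m\subseteq\cX$
therefore determine a multiset
\begin{equation}\label{e.seq}
\{q^{-(m-1)/2}J(\chi_1,\dots,\chi_m)\}_{\chi_i\in\cA_i,\ \chi_1\dotsm\chi_m\ne\bone}
\end{equation}
on the unit circle. We put $A_i=\#\cA_i$ and number the sets so that
$A_1\ge\dots\ge A_m$.

\begin{definition}
The \emph{discrepancy} of a multiset $\{z_1,\dots,z_Z\}$ on the unit circle
is
\[\sup_I\left|\frac{\#\{j: z_j\in I\}}{Z}-\frac{|I|}{2\pi}\right|,\]
where $I$ ranges over closed arcs and $|I|$ is the length of $I$. The empty
multiset has discrepancy $1$. We write $D=D(\cA_1,\dots,\cA_m)$ for the
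discrepancy of \eqref{e.seq}.
\end{definition}

Constants implied by $\ll$ and $\gg$ depend only on the parameters shown as
subscripts. In particular, they never depend on the characteristic.

Katz and Z.~Zheng \cite{KZ} proved $D(\cX,\cX)\ll q^{-1/3}$, and Shparlinski
\cite{Shp} asked about arbitrary sets. Lu, W.~Zheng and Z.~Zheng
\cite[Theorem 1.2]{LZZ} answered with two bounds for $D$. These give $D\to0$
when $A_1A_2/(q\ln^2q)\to\infty$, and $D\ll q^{-3/14}$ when $A_2\gg q$. For
the complete family, with $m$ copies of $\cX$, they obtained
\cite[Theorem 1.6]{LZZ}
\begin{equation}\label{e.LZZ}
D(\cX,\dots,\cX)\ll_m q^{-\frac{m}{2(m+1)}}.
\end{equation}
Xi \cite{Xi} showed for $m=2$ that $D\to0$ as soon as
$A_1>q^{1/2+\epsilon}$ and $A_2>q^\epsilon$. Lu and W.~Zheng
\cite[Theorem 1]{LZ} extended Xi's estimate to all $m$, and proved
\begin{equation}\label{e.LZ}
D\ll\left(\frac{q}{A_1A_2}\right)^{1/4}.
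\end{equation}
To our knowledge, \eqref{e.LZ} is the best bound so far for arbitrary sets
of comparable size, whatever the value of $m$.

The aim of this paper is to improve \eqref{e.LZ} for every $m\ge2$, and to
reach the optimal exponent for sets of positive density when $m\ge3$.

\begin{theorem}\label{t.1}
Let $\cA_1,\dots,\cA_m$ be nonempty subsets of $\cX$. If $m\ge3$, then
\begin{equation}\label{e.three}
D\ll\frac{q\ln^2q}{(A_1A_2A_3)^{1/2}}.
\end{equation}
If $m\ge4$ and $A=(A_1A_2A_3A_4)^{1/4}\ge\sqrt q$, then
\begin{equation}\label{e.four}
D\ll\frac{\sqrt q}{A}\,\ln\left(2\min\left\{\frac{A}{\sqrt q},\frac qA\right\}\right).
\end{equation}
If $m\ge5$, then
\begin{equation}\label{e.five}
D\ll\frac{\sqrt q}{(A_1A_2A_3A_4A_5)^{1/5}}.
\end{equation}
\end{theorem}

For sets of equal size, \eqref{e.five} is the square of \eqref{e.LZ}, and so
is \eqref{e.four} up to the logarithm. The next theorem needs only two sets.
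It also complements \eqref{e.three} for three smaller sets.

\begin{theorem}\label{t.2}
Let $r\ge2$ be an integer. If $m\ge2$, then
\begin{equation}\label{e.two}
D\ll_r\left(\frac q{A_1A_2}\right)^{\frac r{4r-1}}
+\left(\frac q{A_1A_2}\right)^{\frac12}q^{\frac1{4r}}\ln q.
\end{equation}
If $m\ge3$, then
\begin{equation}\label{e.threer}
D\ll_r\left[\left(\frac{q^{3/2}}{A_1A_2A_3}\right)^{\frac r{4r-1}}
+\left(\frac{q^{3/2}}{A_1A_2A_3}\right)^{\frac12}q^{\frac1{4r}}\right]\ln^2q.
\end{equation}
\end{theorem}

If $A_1A_2\ge q^{1+\epsilon}$ and $r>1/\epsilon$, both terms of
\eqref{e.two} are smaller than \eqref{e.LZ} by a power of $q$. If
$A_1A_2\ge q^{19/12+\epsilon}$, the choice $r=2$ gives
$D\ll_\epsilon(q/A_1A_2)^{2/7}$. When $A_2$ is much smaller than $A_1$, the
other bounds of \cite{LZZ,Xi,LZ} can still be the stronger ones. From
\eqref{e.two}, \eqref{e.three} and \eqref{e.four} we read off the following.

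\begin{cor}\label{c.1}
Let $c>0$ and suppose that $A_i\ge cq$ for $i\le\min\{m,4\}$. Then
\[D\ll_c\begin{cases}
q^{-2/7}&m=2,\\
q^{-1/2}\ln^2q&m=3,\\
q^{-1/2}&m\ge4.
\end{cases}\]
\end{cor}

For every $m\ge3$ this also improves \eqref{e.LZZ}. Next we give lower
bounds.

\begin{theorem}\label{t.3}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] For every sufficiently large $q$, there are sets with
$A_1,\dots,A_m\ge q/3$ and $D\gg_m q^{-1/2}$.
\item[(ii)] If $q$ is a square, there are sets with $A_1=\dots=A_m=\sqrt q$
and $D=1$.
\end{enumerate}
\end{theorem}

Thus, for fixed $m\ge4$, the largest discrepancy among sets of size at least
$q/3$ has exact order $q^{-1/2}$, and the bounds \eqref{e.four} and
\eqref{e.five} are sharp at both ends of their range. For $m=3$ the order is
determined up to a factor $\ln^2q$. For $m=2$ we fall short: the optimal
exponent lies between $2/7$ and $1/2$, and we do not determine it. Nor do we
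improve the bound of \cite{KZ} for $D(\cX,\cX)$.

Finally we determine how small the second set may be. For
$A_1\ge q^{1/2+\epsilon}$, \cite[Corollary 2]{LZ} gives $D\to0$ when
$A_2/((\ln q)^{1/\epsilon-1}\ln\ln q)\to\infty$. The sharp condition is as
follows. Its sufficiency needs only a different use of a moment bound from
\cite{LZ}.

\begin{theorem}\label{t.4}
\begin{enumerate}
\item[(i)] Fix $\epsilon>0$. If $q\to\infty$, $A_1\ge q^{1/2+\epsilon}$ and
$A_2/\ln(2q/A_1)\to\infty$, then $D\to0$.
\item[(ii)] For all integers $1\le A_2\le A_1\le q/3$ with $A_2\le q/6-1$,
there are sets of these sizes with
$D(\cA_1,\cA_2)\gg\min\{1,A_2^{-1}\ln(2q/A_1)\}$.
\end{enumerate}
\end{theorem}

As in \cite{KZ,LZZ,Xi,LZ}, the Erd\H os--Tur\'an inequality reduces the upper
bounds to the moments of \eqref{e.seq}. Those papers estimate the $n$-th
moment for each $n$ separately, and lose a power of $n$ coming from the rank
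of a sheaf. We show that this loss cannot occur for most $n$, because a fixed
set of characters cannot correlate strongly with many twisted powers of the
Gauss sum. This is proved in Section~\ref{s.2}. In Section~\ref{s.3} we
deduce bounds for the moments on average over $n$, and in Section~\ref{s.4}
we prove the theorems. The only input from algebraic geometry in
Theorem~\ref{t.1} is Deligne's bound for Kloosterman sums.

\section{A large values lemma}\label{s.2}
Fix a nontrivial additive character $\psi$ of $\F_q$. Let
$G(\chi)=\sum_{a\in\F_q^\times}\psi(a)\chi(a)$ and $g(\chi)=q^{-1/2}G(\chi)$,
so that $G(\bone)=-1$ and $|g(\chi)|=1$ for $\chi\in\cX$. For a nonempty set
$\cA\subseteq\cX$, $n\in\Z$ and $a\in\F_q^\times$, put
\[S_\cA(n,a)=\sum_{\chi\in\cA}g(\chi)^n\overline\chi(a),\qquad
w_\cA(n,a)=\frac{|S_\cA(n,a)|}{(\#\cA)^{1/2}q^{1/4}},\qquad
K(n,a)=\frac{|S_\cX(n,a)|}{\sqrt q}.\]
The trivial bound and the orthogonality of characters give
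\begin{equation}\label{e.Pars}
w_\cA(n,a)^2\le\frac{\#\cA}{\sqrt q},\qquad
\sum_{a\in\F_q^\times}w_\cA(n,a)^2=\frac{q-1}{\sqrt q}\le\sqrt q.
\end{equation}
For $n\ge1$, let
$\Kl_n(a)=\sum_{a_1\dotsm a_n=a}\psi(a_1+\dots+a_n)$. Since
$G(\chi)^n=\sum_a\Kl_n(a)\chi(a)$ for every character $\chi$, Fourier
inversion gives
\begin{equation}\label{e.Kl}
S_\cX(n,a)=q^{-n/2}\bigl((q-1)\Kl_n(a)-(-1)^n\bigr).
\end{equation}
We combine this with Deligne's bound $|\Kl_n(a)|\le nq^{(n-1)/2}$
\cite[(7.1.3)]{Deligne} and with
$S_\cX(-n,a)=\overline{S_\cX(n,a^{-1})}$ to get
\begin{equation}\label{e.Del}
K(n,a)\le|n|\qquad(n\ne0).
\end{equation}

The proof of the next lemma is the Hal\'asz--Montgomery argument for large
values of Dirichlet polynomials \cite{Mon}, followed by Huxley's subdivision
\cite{Hux}. The lemma is also analogous to the Stein--Tomas estimate over
finite fields \cite{MT}.

\begin{lemma}\label{l.key}
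For every nonempty $\cA\subseteq\cX$ and all real $N\ge1$ and $t>0$,
\[\#\{(n,a): 1\le n\le N,\ a\in\F_q^\times,\ w_\cA(n,a)\ge t\}
\le\sqrt q\left(\frac2{t^2}+\frac{8N}{t^4}\right).\]
\end{lemma}

\begin{proof}
If $t^2<2$, then by \eqref{e.Pars} the number of pairs is at most
$N\sqrt q\,t^{-2}\le2N\sqrt q\,t^{-4}$.

Suppose $t^2\ge2$ and let $h=\lfloor t^2/2\rfloor\ge t^2/4$. Let
$(n_j,a_j)$, $1\le j\le R$, be distinct pairs with $w_\cA(n_j,a_j)\ge t$,
where the $n_j$ lie in a block of $h$ consecutive integers. Choose $c_j$ of
modulus $1$ with $c_jS_\cA(n_j,a_j)=|S_\cA(n_j,a_j)|$. We apply the
Cauchy--Schwarz inequality and enlarge $\cA$ to $\cX$:
\[
R^2t^2\sqrt q
\le\frac1{\#\cA}\Biggl|\sum_{\chi\in\cA}\sum_{j=1}^Rc_jg(\chi)^{n_j}\overline\chi(a_j)\Biggr|^2
\le\sum_{j,l=1}^R\bigl|S_\cX(n_j-n_l,a_j/a_l)\bigr|.
\]
A term with $j=l$ equals $q-2$. A term with $j\ne l$ and $n_j=n_l$ equals
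$1$, since then $a_j\ne a_l$. Every other term is at most $h\sqrt q$ by
\eqref{e.Del}. Hence $R^2t^2\le R\sqrt q+R^2h$, and so
$R\le2\sqrt q\,t^{-2}$. The integers in $[1,N]$ are covered by at most
$1+N/h\le1+4Nt^{-2}$ blocks, and the lemma follows.
\end{proof}

The term $2t^{-2}$ dominates only when $t^2$ is large compared with $N$. We
shall treat such values separately, so we define
\[v_\cA(n,a)=\begin{cases}w_\cA(n,a)&\text{if }w_\cA(n,a)^2\le2n,\\
0&\text{otherwise.}\end{cases}\]
For an integer $N\ge1$, let $\mu_N$ be the measure given by
\[\int f\,d\mu_N=\frac1{N\sqrt q}\sum_{N\le n<2N}\ \sum_{a\in\F_q^\times}f(n,a).\]
On its support we have $v_\cA\le2\sqrt N$ and $K\le2N$.

\begin{lemma}\label{l.norm}
Let $1\le N\le\sqrt q$ and $v=v_\cA$. For real $2\le s<4$ and
$0<U\le\sqrt N$, and for integers $r\ge1$, we have
\begin{gather}
\label{e.v}\int v^s\,d\mu_N\ll_s1,\qquad\int v^4\,d\mu_N\ll\ln 2N,\qquad
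\int v^5\,d\mu_N\ll\sqrt N,\\
\label{e.vU}\int_{v>U}v^4\,d\mu_N\ll\ln\frac{2\sqrt N}U,\qquad
\int_{v\le U}v^5\,d\mu_N\ll U,\\
\label{e.K}\int K^4\,d\mu_N\ll q\ln2N,\qquad\int K^5\,d\mu_N\ll qN,\\
\label{e.Kr}\int K^{2r}\,d\mu_N\ll_r\sqrt q+N^{2r-1}.
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{l.key}, with $2N$ in place of $N$, gives
\begin{equation}\label{e.tail}
\mu_N\{w_\cA\ge t\}\le\frac2{Nt^2}+\frac{16}{t^4}.
\end{equation}
Since $v\le2\sqrt N$, it follows that $\mu_N\{v\ge t\}\le24t^{-4}$ for all
$t>0$. So for $2\le u\le5$ the range $t<v\le2t$ contributes $O(t^{u-4})$ to
$\int v^u\,d\mu_N$. Summing over dyadic ranges gives \eqref{e.vU}. It also
gives \eqref{e.v}, because the range $v\le1$ contributes at most
$\int w_\cA^2\,d\mu_N\le1$, by \eqref{e.Pars}.

Next, $K\le q^{1/4}w_\cX$. Hence $\int K^2\,d\mu_N\le\sqrt q$, and for
$0<t\le2N$ the bound \eqref{e.tail} gives
\[\mu_N\{K\ge t\}\le\frac{2\sqrt q}{Nt^2}+\frac{16q}{t^4}
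\le\frac{8N\sqrt q+16q}{t^4}\le\frac{24q}{t^4}.\]
As $K\le2N$, the same dyadic summation proves \eqref{e.K}.

For \eqref{e.Kr} we use \cite[Lemma 2.1 and Remark 2.3]{LZZ}, which rest on
Katz's computation of the monodromy of Kloosterman sheaves \cite{Katz}. They
show that for all $n,r\ge1$,
\[\sum_{a\in\F_q^\times}\bigl|q^{-(n-1)/2}\Kl_n(a)\bigr|^{2r}
\le(2r-1)!\,q+\bigl(n^{2r-1}+(2r-1)!\bigr)\sqrt q.\]
By \eqref{e.Kl} we have $K(n,a)\le q^{-(n-1)/2}|\Kl_n(a)|+q^{-1}$, and
\eqref{e.Kr} follows.
\end{proof}

\begin{remark}
The first bound in \eqref{e.K} is a fourth moment estimate for $\Kl_n$ on
average over the rank $n$. It is stronger than the case $r=2$ of
\eqref{e.Kr} once $N>q^{1/3+\epsilon}$. This is what allows us to use moments
of order up to $\sqrt q$ in the proof of \eqref{e.three}.
\end{remark}

\section{Averages of moments of Jacobi sums}\label{s.3}
For $n\ge1$, let $M^{(n)}=M^{(n)}(\cA_1,\dots,\cA_m)$ be the sum of the
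$n$-th powers of the elements of \eqref{e.seq}. For real $H\ge1$ and
$k\le m$, put
\[T(H)=\frac1{A_1\dotsm A_m}\sum_{1\le n\le H}\frac{|M^{(n)}|}n,\qquad
L_i=\frac{A_i}{\sqrt q},\qquad P_k=L_1\dotsm L_k.\]

\begin{theorem}\label{t.M}
Let $1\le H\le\sqrt q$ and let $r\ge2$ be an integer. Each of the following
bounds holds whenever the $P_k$ in it is defined, that is, for $m\ge k$:
\begin{align}
\label{e.M2}T(H)&\ll_rP_2^{-1/2}\bigl(H^{1-\frac1{2r}}+q^{\frac1{4r}}\ln q\bigr),\\
\label{e.M3r}T(H)&\ll_rP_3^{-1/3}+P_3^{-1/2}\bigl(H^{1-\frac1{2r}}+q^{\frac1{4r}}\bigr)\ln^2q,\\
\label{e.M3}T(H)&\ll P_3^{-1/3}+P_3^{-1/2}q^{1/4}\ln^2q,\\
\label{e.M4}T(H)&\ll P_4^{-1/4}+P_4^{-1/2}H\ln\bigl(2\min\{H,\sqrt q/H\}\bigr),\\
\label{e.M5}T(H)&\ll P_5^{-1/5}+P_5^{-1/2}H^{3/2}.
\end{align}
\end{theorem}

\begin{proof}
We start from a Fourier expansion of the kind used in \cite{KZ,LZ}. The
element of \eqref{e.seq} indexed by $(\chi_1,\dots,\chi_m)$ equals
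\begin{equation}\label{e.JG}
g(\chi_1)\dotsm g(\chi_m)\,\overline{g(\chi_1\dotsm\chi_m)}.
\end{equation}
It follows that
\[M^{(n)}=\frac1{q-1}\sum_{a\in\F_q^\times}\overline{S_\cX(n,a)}\prod_{i=1}^mS_{\cA_i}(n,a).\]
Indeed, on expanding the right side, the sum over $a$ forces the character
from $\cX$ to be $\chi_1\dotsm\chi_m$, so tuples with trivial product do not
occur.

Fix $2\le k\le\min\{m,5\}$ and write $w_i=w_{\cA_i}$, $v_i=v_{\cA_i}$. We use
$|S_{\cA_i}|=A_iL_i^{-1/2}w_i$ for $i\le k$ and $|S_{\cA_i}|\le A_i$ for
$i>k$. This gives
\begin{equation}\label{e.T}
T(H)\le\frac{2P_k^{-1/2}}{\sqrt q}\sum_{1\le n\le H}\ \sum_{a\in\F_q^\times}
\frac{K(n,a)}n\prod_{i=1}^kw_i(n,a).
\end{equation}
Let $W=\max_{i\le k}w_i$. Call a pair $(n,a)$ \emph{large} if
$W(n,a)^2>2n$.

We first bound the contribution of the large pairs. They satisfy
$1<W\le L_1^{1/2}$, by \eqref{e.Pars}. For $t\ge 1$, a large pair with
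$t\le W<2t$ has $n<2t^2$. By Lemma \ref{l.key}, applied to each of
$\cA_1,\dots,\cA_k$ with $N=2t^2$, there are $O(\sqrt q\,t^{-2})$ such pairs.
Since $w_i\le\min\{W,L_i^{1/2}\}$, we have
\[w_1\dotsm w_k\le W\prod_{i=2}^kW^{\frac2k}L_i^{\frac12-\frac1k}
=W^{3-\frac2k}(L_2\dotsm L_k)^{\frac12-\frac1k}.\]
Also $K(n,a)/n\le1$. So the large pairs contribute to \eqref{e.T} at most a
constant times
\[P_k^{-1/2}(L_2\dotsm L_k)^{\frac12-\frac1k}
\sum_{\substack{t=1,2,4,\dots\\t\le L_1^{1/2}}}t^{1-\frac2k}\ll E_k,
\qquad\text{where }E_k=\begin{cases}P_2^{-1/2}\ln q&k=2,\\P_k^{-1/k}&k\ge3.\end{cases}\]

At every other pair we have $w_i=v_i$ for all $i\le k$, and hence
$w_1\dotsm w_k\le\sum_{i\le k}v_i^k$. Dividing the range of $n$ into dyadic
blocks, we obtain
\begin{equation}\label{e.master}
T(H)\ll E_k+P_k^{-1/2}\sum_{\substack{N=1,2,4,\dots\\N\le H}}I_k(N),\qquad
I_k(N)=\max_{i\le k}\int Kv_i^k\,d\mu_N.
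\end{equation}
The sum has $O(\ln q)$ terms, and Lemma \ref{l.norm} applies to each of them.
Below, $v$ stands for any of the $v_i$.

For $k=2$ or $3$, H\"older's inequality and \eqref{e.Kr} give
\[\int Kv^k\,d\mu_N\ll_r\bigl(q^{\frac1{4r}}+N^{1-\frac1{2r}}\bigr)
\left(\int v^{s}\,d\mu_N\right)^{1-\frac1{2r}},\qquad s=\frac{2rk}{2r-1}.\]
If $k=2$, then $2<s\le8/3$, and the last integral is $O_r(1)$ by
\eqref{e.v}. If $k=3$, then $3<s\le4$, and it is $O_r(\ln q)$. Summing over
$N$ proves \eqref{e.M2} and \eqref{e.M3r}.

For $k=3$ we may use \eqref{e.K} instead:
\[\int Kv^3\,d\mu_N\le\left(\int K^4\,d\mu_N\right)^{1/4}
\left(\int v^4\,d\mu_N\right)^{3/4}\ll q^{1/4}\ln2N.\]
This proves \eqref{e.M3}.

For $k=4$, the bounds $K\le2N$ and \eqref{e.v} give $I_4(N)\ll N\ln2N$. For a
second estimate, put $U=Nq^{-1/4}$, which is at most $\sqrt N$. By
\eqref{e.vU} and \eqref{e.K},
\begin{align*}
\int Kv^4\,d\mu_N
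&\le2N\int_{v>U}v^4\,d\mu_N
+\left(\int K^5\,d\mu_N\right)^{1/5}\left(\int_{v\le U}v^5\,d\mu_N\right)^{4/5}\\
&\ll N\ln\frac{2\sqrt N}U+(qN)^{1/5}U^{4/5}\ll N\ln\frac{2\sqrt q}N.
\end{align*}
Thus the sum in \eqref{e.master} is both $O(H\ln2H)$ and
$O(H\ln(2\sqrt q/H))$, which proves \eqref{e.M4}.

For $k=5$, the bounds $K\le2N$ and \eqref{e.v} give $I_5(N)\ll N^{3/2}$,
which proves \eqref{e.M5}.
\end{proof}

\section{Upper and lower bounds for the discrepancy}\label{s.4}
Let $Z$ be the cardinality of \eqref{e.seq}. The Erd\H os--Tur\'an inequality
\cite[Theorem III]{ET} states that, for $Z\ge1$ and real $H\ge1$,
\[D\ll\frac1H+\frac1Z\sum_{1\le n\le H}\frac{|M^{(n)}|}n.\]
If $A_1\ge2$, then $Z\ge(A_1-1)A_2\dotsm A_m\ge\frac12A_1\dotsm A_m$, and so
\begin{equation}\label{e.ET}
D\ll H^{-1}+T(H).
\end{equation}

\begin{proof}[Proof of Theorems \ref{t.1} and \ref{t.2}]
Each bound involves the sizes only through one product $P_k$. We may assume
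$P_k\ge1$: this is a hypothesis in \eqref{e.four}, and the other bounds are
trivial when $P_k<1$. Then $A_1\ge\sqrt q>1$, so \eqref{e.ET} holds. Since
$1\le P_k^{1/k}\le\sqrt q$, all the choices of $H$ below lie in
$[1,\sqrt q]$.

For \eqref{e.three}, take $H=P_3^{1/3}$ in \eqref{e.M3}, and note that
\[P_3^{-1/3}\le P_3^{-1/2}q^{1/4}=q(A_1A_2A_3)^{-1/2}.\]
For \eqref{e.four}, take $H=P_4^{1/4}=A/\sqrt q$ in \eqref{e.M4}. For
\eqref{e.five}, take $H=P_5^{1/5}$ in \eqref{e.M5}.

For \eqref{e.two} and \eqref{e.threer}, take $H=P_k^{r/(4r-1)}$ with $k=2$
and $k=3$ respectively. Then $P_k^{-1/2}H^{1-1/(2r)}=H^{-1}$ and
$P_k^{-1/3}\le H^{-1}$, so the two bounds follow from \eqref{e.M2} and
\eqref{e.M3r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
(i) For real $t$, let $C_t$ be the closed half circle centered at
$e^{2\pi it}$, and let $\cA(t)=\{\chi\in\cX:g(\chi)\in C_t\}$. By
\eqref{e.Del} with $a=1$ and the Erd\H os--Tur\'an inequality, the multiset
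$\{g(\chi)\}_{\chi\in\cX}$ has discrepancy $O(q^{-1/4})$. So for large $q$ we
have $\#\cA(t)\ge q/3$ for all $t$. For $|z|=1$,
\begin{equation}\label{e.half}
\overline z=\pi\int_0^1e^{-2\pi it}\,1_{C_t}(z)\,dt.
\end{equation}
Applying this to each $g(\chi_i)$ and using \eqref{e.JG}, we get
\begin{multline*}
\pi^m\int_{[0,1]^m}e^{-2\pi i(t_1+\dots+t_m)}M^{(1)}(\cA(t_1),\dots,\cA(t_m))\,dt_1\dotsm dt_m\\
=\sum_{\substack{\chi_1,\dots,\chi_m\in\cX\\\chi_1\dotsm\chi_m\ne\bone}}\overline{g(\chi_1\dotsm\chi_m)}
=\frac{(q-2)^m-(-1)^m}{q-1}\,\overline{S_\cX(1,1)}.
\end{multline*}
Here the fraction is the number of ways to write a given nontrivial character
as a product of $m$ nontrivial ones. By \eqref{e.Kl},
$|S_\cX(1,1)|\ge(q-2)/\sqrt q$. Hence $|M^{(1)}|\gg_mq^{m-1/2}$ for some
choice of $t_1,\dots,t_m$. On the other hand, \eqref{e.half} remains true
with $1_{C_t}-\frac12$ in place of $1_{C_t}$, and summing it over
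\eqref{e.seq} gives $|M^{(1)}|\le\pi ZD\le\pi q^mD$. Therefore
$D\gg_mq^{-1/2}$.

(ii) This comes from a classical evaluation of Gauss sums. Write $q=q_0^2$,
and let every $\cA_i$ be the set of the $q_0$ nontrivial characters that are
trivial on $\F_{q_0}^\times$. Jacobi sums do not depend on $\psi$, so we may
take $\psi=\psi_0\circ\Tr$, where $\Tr$ is the trace to $\F_{q_0}$. Choose
$\xi\ne0$ with $\Tr\,\xi=0$. The sum of $\psi$ over a coset of
$\F_{q_0}^\times$ is $q_0-1$ for the coset of $\xi$ and $-1$ for all others.
Thus $g(\chi)=\chi(\xi)$ for $\chi\in\cA_i$. By \eqref{e.JG}, every element
of \eqref{e.seq} equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.4}]
(i) Lu and Zheng \cite[Theorem 4]{LZ}, following Xi \cite{Xi}, proved that
for all integers $n,s\ge1$,
\[|M^{(n)}|\le A_1^{1-\frac1{2s}}
\bigl(s!\,A_2^sq+sA_2^{2s}(n\sqrt q+1)\bigr)^{\frac1{2s}}A_3\dotsm A_m.\]
Since $A_1\ge q^{1/2+\epsilon}$ and $(2s)^{1/(2s)}\le2$, this implies
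\[\frac{|M^{(n)}|}{A_1\dotsm A_m}
\le\left(\frac q{A_1}\right)^{\frac1{2s}}\left(\frac s{A_2}\right)^{\frac12}
+2\sqrt n\,q^{-\frac\epsilon{2s}}.\]
Put $\ell=\ln(2q/A_1)$, so that $\ln2\le\ell\le\ln q$. Fix $n$ and
$0<\delta<1$, and take $s=\lceil\delta\ell\rceil$. The first term is at most
$e^{1/(2\delta)}((\ell+1)/A_2)^{1/2}$, which tends to $0$. Since
$s\le\delta\ln q+1$, the upper limit of the second term is at most
$2\sqrt n\,e^{-\epsilon/(2\delta)}$. As $\delta$ is arbitrary, $T(H)\to0$ for
every fixed $H$. Then $D\to0$ by \eqref{e.ET}.

(ii) Let $b=\min\{A_2,\lfloor\log_2(2q/(3A_1))\rfloor\}$. Since $A_1\le q/3$,
we have $b\ge1$ and $b\gg\min\{A_2,\ln(2q/A_1)\}$. Fix a set
$\cB\subseteq\cX$ of size $2A_2$, distinct elements
$\eta_1,\dots,\eta_b\in\cB$, and a closed half circle $C$. There are
$q-2-2A_2\ge2q/3$ characters $\chi\in\cX$ with $\chi^{-1}\notin\cB$. Sort
them into $2^b$ classes according to which of the numbers
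$q^{-1/2}J(\chi,\eta_j)$ lie in $C$. Some class has at least $A_1$ elements,
and we choose $\cA_1$ of size $A_1$ inside it. For $\eta\in\cB$ put
\[f(\eta)=\frac{\#\{\chi\in\cA_1:q^{-1/2}J(\chi,\eta)\in C\}}{A_1}-\frac12.\]
Then $f(\eta_j)=\pm\frac12$ for each $j$. So there are a sign $\sigma$ and a
set $\cB'\subseteq\cB$ of size $b'$, with $b/2\le b'\le b$, on which
$\sigma f=\frac12$.

If at least $A_2-b'$ elements of $\cB\setminus\cB'$ satisfy
$\sigma f\ge-b'/(4A_2)$, we form $\cA_2$ by adding $A_2-b'$ of them to
$\cB'$. Otherwise more than $A_2$ elements satisfy $\sigma f<-b'/(4A_2)$, and
we let $\cA_2$ consist of $A_2$ of these. In both cases
\[D(\cA_1,\cA_2)\ge\frac1{A_2}\Biggl|\sum_{\eta\in\cA_2}f(\eta)\Biggr|
\ge\frac{b'}{4A_2}\ge\frac b{8A_2}.\qedhere\]
\end{proof}

\end{document}
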